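\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\eps}{\epsilon}

\title{A short proof of regularization by noise\\ for non-normal matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guionnet, Wood and Zeitouni proved that if one polynomially small perturbation
drives the eigenvalues of a sequence of matrices to the Brown measure of its
limit in $*$-moments, then so does polynomially vanishing Gaussian noise. We
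derive this from the sub-mean value inequality and the three circles theorem,
with no estimate on small singular values.
\end{abstract}

\section{Introduction}

Throughout, $A_N$ is a deterministic sequence of $N\times N$ complex matrices
with $\sup_N\|A_N\|_{op}<\infty$, converging in $*$-moments to an element $a$
of a tracial $W^*$ probability space $(\mathcal A,\varphi)$. This means that
$N^{-1}\tr P(A_N,A_N^*)\to\varphi(P(a,a^*))$ for every non-commutative
polynomial $P$. For a matrix $M$ with eigenvalues $\lambda_1,\dots,\lambda_N$,
put
\[
 L^M=\frac1N\sum_{i=1}^N\delta_{\lambda_i},\qquad
 \|M\|_2=\Big(\frac1N\tr M^*M\Big)^{1/2}\le\|M\|_{op}.
\]
The natural candidate for the limit of $L^{A_N}$ is the \emph{Brown measure}
$\nu_a$ of \cite{Brown}. It is the compactly supported probability measure on
$\C$ determined by
\begin{equation}\label{eq-brown}
 \int\log|z-\lambda|\,d\nu_a(\lambda)=\int\log x\,d\nu_a^z(x),\qquad z\in\C,
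\end{equation}
where $\nu_a^z$ is the spectral measure of $|a-z|$.

This candidate is correct for Hermitian matrices, but not in general. The
matrix $T_N$ with ones just above the diagonal and zeros elsewhere has all its
eigenvalues at $0$, although its limit is a Haar unitary, whose Brown measure
is uniform on the unit circle. Guionnet, Wood and Zeitouni \cite{GWZ} gave a
criterion for noise of the following kind to remove such a discrepancy. The
purpose of this note is to give a short proof of their criterion.

\begin{definition}\label{def-noise}
Random $N\times N$ matrices $G_N$ form a \emph{polynomially vanishing Gaussian}
sequence if their entries are independent centered complex Gaussians and, for
some constants $\kappa>0$ and $\kappa'\ge1+\kappa$,
\[
 N^{-\kappa'}\le\E|G_N(i,j)|^2\le N^{-1-\kappa}\qquad\text{for all }i,j.
\]
\end{definition}

As usual, a complex Gaussian has independent real and imaginary parts of equal
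variance; Proposition~\ref{prop-real} below lifts this convention. Note that
$\E\|G_N\|_2\le N^{-\kappa/2}$, and that $e^{i\theta}G_N$ has the law of $G_N$
for every real $\theta$. These two properties already ensure that noise cannot
destroy convergence to the Brown measure.

\begin{theorem}\label{theo1}
Suppose that $L^{A_N}\to\nu_a$ weakly. Let $G_N$ be random matrices with
$\E\|G_N\|_2\to0$, such that $e^{i\theta}G_N$ has the law of $G_N$ for every
real $\theta$. Then $L^{A_N+G_N}\to\nu_a$ weakly, in probability.
\end{theorem}

The main theorem says that Gaussian noise also creates this convergence,
provided that some polynomially small perturbation does.

\begin{theorem}\label{theo2}
Suppose that there are $c>0$ and deterministic matrices $E_N$, with
$\|E_N\|_2\le N^{-2c}$ for large $N$, such that $L^{A_N+E_N}\to\nu_a$ weakly.
Then, for every polynomially vanishing Gaussian sequence $G_N$, we have
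$L^{A_N+G_N}\to\nu_a$ weakly, in probability.
\end{theorem}

These statements contain the two main theorems of \cite{GWZ}. There, the noise
in the first theorem is as in Definition~\ref{def-noise}, the matrices $E_N$
are polynomially small in operator norm, and $a$ satisfies a regularity
condition that we shall not need.

Regularization by Gaussian noise goes back to \'Sniady \cite{Sniady}, whose
result gives no rate for the noise. The proof in \cite{GWZ} combines a lower
bound on the least singular value \cite{SST} with a comparison of Stieltjes
transforms, which counts singular values in short intervals. The later
approaches of Wood \cite{Wood}, Vogel and Zeitouni \cite{VZ}, and O'Rourke and
Wood \cite{OW} also rest on least singular value bounds. The shortest route to
Theorem~\ref{theo2} that we know of in the literature is through the
deterministic equivalent of \cite{VZ}. It requires such a bound, a norm bound
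for the noise, a Grushin problem, and a count of the small singular values of
$A_N+E_N-z$. Those approaches apply to discrete noise, which our proof of
Theorem~\ref{theo2} does not.

We use none of these tools. For a subharmonic test function, the linear
statistic of the eigenvalues of $A_N+X$ is subharmonic on complex lines in $X$,
and for small $X$ it cannot asymptotically exceed the value prescribed by
$\nu_a$. So $E_N$ is almost a maximizer. By the three circles theorem, a
multiple of $E_N$ that is smaller by any given power of $N$ is still almost a
maximizer. By the sub-mean value inequality, it remains so after the noise is
added. At that point it is too small to affect the law of the noise, and can be
discarded.

The upper bound just mentioned is the familiar semicontinuity of the
Fuglede--Kadison determinant, and the use of complex analysis has precedents.
Sj\"ostrand \cite[Section 8]{Sj} treats a determinant as a holomorphic function
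of the perturbation, and turns an upper bound on a ball and a lower bound at
one point into a lower bound with high probability. Collins, Kitagawa,
Miyagawa, Yuan and Zhong \cite{CKMYZ} reduce convergence to the Brown measure
to that of a subharmonic statistic, and use its convexity along a complex
rotation to treat polynomials in GUE matrices. They need a least singular value
bound for an auxiliary ensemble.

The theorem applies at once to $T_N$, as in \cite{GWZ}. Because $E_N$ need only
be small in the norm $\|\cdot\|_2$, the same argument gives the known limit for
all banded Toeplitz matrices \cite{BPZ,OW}.

\begin{corollary}\label{cor-toep}
Let $\sigma(\zeta)=\sum_{|k|\le d}\sigma_k\zeta^k$ be a Laurent polynomial, let
$A_N(i,j)=\sigma_{j-i}$ (zero if $|j-i|>d$), and let $G_N$ be a polynomially
vanishing Gaussian sequence. Then $L^{A_N+G_N}$ converges weakly, in
probability, to the image under $\sigma$ of the uniform law on the unit circle.
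\end{corollary}

A small change in the proof covers real Gaussian noise and all intermediate
cases.

\begin{proposition}\label{prop-real}
Theorem~\ref{theo2} remains true if, in Definition~\ref{def-noise}, each entry
is an arbitrary centered Gaussian vector in $\R^2=\C$, possibly degenerate.
\end{proposition}

We close the introduction with a reduction used in all the proofs. Given a
continuous, compactly supported $\rho\ge0$ on $\C$, let
$f(\lambda)=\int\rho(z)\log|z-\lambda|\,dz$, where $dz$ is planar Lebesgue
measure. Since $\log|\cdot|$ is locally integrable, $f$ is continuous and
bounded below. Define
\begin{equation}\label{eq-F}
 F(M)=\int f\,dL^M=\frac1N\int\rho(z)\log|\det(M-z)|\,dz,\qquad
 m=\int f\,d\nu_a.
\end{equation}
Every real $\psi\in C_c^\infty(\C)$ is the difference of two such functions
$f$, obtained from the positive and negative parts of $\Delta\psi/2\pi$. These
test functions $\psi$ suffice for weak convergence to a probability measure. It
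is therefore enough to fix $\rho$ and prove that
\begin{equation}\label{eq-goal}
 F(A_N+G_N)\to m\quad\text{in probability}.
\end{equation}
In the other direction, because $f$ is continuous and bounded below,
\begin{equation}\label{eq-lsc}
 L^{M_N}\to\nu_a\ \text{ weakly}\quad\Longrightarrow\quad
 \liminf_{N\to\infty}F(M_N)\ge m.
\end{equation}

\section{Proof of Theorem \ref{theo1}}

We need two properties of $F$.

\begin{lemma}\label{lem-sub}
The function $F$ is continuous and bounded below. If $M(w)$ is a holomorphic
matrix-valued function on an open subset of $\C$, then $w\mapsto F(M(w))$ is
subharmonic.
\end{lemma}

\begin{proof}
The first claim follows from the same properties of $f$ and the continuity of
eigenvalues. For each $z$, the function $w\mapsto\log|\det(M(w)-z)|$ is the
logarithm of the modulus of a holomorphic function, so it satisfies the
sub-mean value inequality. Integrate this inequality against $\rho(z)\,dz$.
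Fubini's theorem applies because the integrand is locally bounded above.
\end{proof}

\begin{lemma}\label{lem-upper}
Let $X_N$ be random or deterministic matrices with $\E\|X_N\|_2\to0$. Then
$\limsup_N\E F(A_N+X_N)\le m$. If also $\liminf_N\E F(A_N+X_N)\ge m$, then
$F(A_N+X_N)\to m$ in probability.
\end{lemma}

\begin{proof}
For $\eps>0$ let $\ell_\eps(M)=\frac1{2N}\log\det(M^*M+\eps^2)$, so that
$\frac1N\log|\det M|\le\ell_\eps(M)$. The derivative of $\ell_\eps$ at $M$ in
the direction $X$ is
\[
 \frac1N\operatorname{Re}\tr\big((M^*M+\eps^2)^{-1}M^*X\big).
\]
Since $s/(s^2+\eps^2)\le1/(2\eps)$ for $s\ge0$, we have
$\|(M^*M+\eps^2)^{-1}M^*\|_{op}\le1/(2\eps)$. By Cauchy--Schwarz, the
derivative is at most $\|X\|_2/(2\eps)$ in absolute value. Hence, for all $X$,
\begin{equation}\label{eq-upper}
 F(A_N+X)\le\int\rho(z)\,\ell_\eps(A_N-z)\,dz
 +\frac{\|X\|_2}{2\eps}\int\rho(z)\,dz.
\end{equation}
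Approximate $t\mapsto\log(t+\eps^2)$ uniformly by polynomials on a compact
interval. The norm bound and the convergence in $*$-moments then show that the
first integral in \eqref{eq-upper} tends to
\[
 m_\eps=\frac12\int\rho(z)\int\log(x^2+\eps^2)\,d\nu_a^z(x)\,dz.
\]
By monotone convergence and \eqref{eq-brown}, $m_\eps\downarrow m$ as
$\eps\downarrow0$.

Put $Y_N=F(A_N+X_N)-m$. By \eqref{eq-upper},
$\limsup_N\E(Y_N)_+\le m_\eps-m$ for every $\eps>0$, so $\E(Y_N)_+\to0$. This
gives the first claim, and the second follows from
$\E|Y_N|=2\E(Y_N)_+-\E Y_N$.
\end{proof}

Now let $G_N$ be as in Theorem~\ref{theo1}. For any deterministic matrix $M$,
rotation invariance and Lemma~\ref{lem-sub}, applied to $w\mapsto M+wG_N$, give
\begin{equation}\label{eq-mean}
 \E F(M+G_N)=\E\,\frac1{2\pi}\int_0^{2\pi}F(M+e^{i\theta}G_N)\,d\theta
 \ge F(M).
\end{equation}
Taking $M=A_N$ and using \eqref{eq-lsc}, we get
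$\liminf_N\E F(A_N+G_N)\ge m$. Lemma~\ref{lem-upper} yields \eqref{eq-goal}.
\qed

\section{Proof of Theorem \ref{theo2}}\label{sec-main}

\emph{Step 1: shrinking $E_N$.} Let $K=(1+\kappa')/2$, and set
\[
 u_N(w)=F(A_N+wE_N),\qquad S_N(r)=\max_{|w|=r}u_N(w).
\]
By Lemma~\ref{lem-sub}, $u_N$ is continuous and subharmonic, so the three
circles theorem gives
\begin{equation}\label{eq-three}
 (K+c)\,u_N(1)\le c\,S_N(N^{-K})+K\,S_N(N^{c}).
\end{equation}
(This is the maximum principle for $u_N(w)-\beta\log|w|$ on the annulus
$N^{-K}\le|w|\le N^c$, with $\beta$ chosen to make the maxima on the two
boundary circles equal.)

By \eqref{eq-lsc}, $\liminf_Nu_N(1)\ge m$. On the circle $|w|=N^c$ we have
$\|wE_N\|_2\le N^{-c}$, so Lemma~\ref{lem-upper}, applied at a point of
maximum, gives $\limsup_NS_N(N^c)\le m$. Thus \eqref{eq-three} forces
$\liminf_NS_N(N^{-K})\ge m$. In other words, there are deterministic $w_N$ with
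\[
 |w_N|=N^{-K},\qquad\liminf_{N\to\infty}F(A_N+w_NE_N)\ge m.
\]

\emph{Step 2: adding the noise.} Apply \eqref{eq-mean} with $M=A_N+w_NE_N$, and
then Lemma~\ref{lem-upper} with $X_N=w_NE_N+G_N$. This gives
\begin{equation}\label{eq-shifted}
 F(A_N+w_NE_N+G_N)\to m\quad\text{in probability}.
\end{equation}

\emph{Step 3: discarding $w_NE_N$.} Write $\dtv$ for the total variation
distance between the laws of two random variables. If $g$ is a standard
Gaussian vector in $\R^n$ and $b\in\R^n$, then by rotation invariance
\begin{equation}\label{eq-tv}
 \dtv(g+b,g)=\PP\big(|g_1|\le|b|/2\big)\le|b|.
\end{equation}
The real and imaginary parts of the entries of $G_N$ are independent Gaussians,
each of variance at least $N^{-\kappa'}/2$. Dividing each by its standard
deviation, we obtain
\[
 \dtv(G_N+w_NE_N,G_N)\le\sqrt{2N^{1+\kappa'}}\,\|w_NE_N\|_2
 =\sqrt2\,\|E_N\|_2\to0.
\]
Hence \eqref{eq-shifted} implies \eqref{eq-goal}.\qed

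\section{Proof of Corollary \ref{cor-toep}}

As in \cite{OW}, we compare $A_N$ with a circulant matrix. Let $U_N$ be the
cyclic shift, obtained from $T_N$ by putting a $1$ in the lower left corner,
and let $E_N=\sigma(U_N)-A_N$. This matrix has $O(1)$ nonzero entries, each of
size $O(1)$, so $\|E_N\|_2=O(N^{-1/2})$.

The matrix $\sigma(U_N)$ is normal, with eigenvalues $\sigma(e^{2\pi ij/N})$,
$1\le j\le N$. It therefore converges in $*$-moments to the normal element
$a=\sigma$ of $L^\infty$ of the unit circle, and $L^{\sigma(U_N)}$ converges to
the law of $\sigma$, which is $\nu_a$ by \eqref{eq-brown}. Since $A_N$ is
bounded in operator norm and $\|E_N\|_2\to0$, it has the same limit in
$*$-moments. Theorem~\ref{theo2} now applies.\qed

\section{Proof of Proposition \ref{prop-real}}

Here \eqref{eq-mean} is not available, and the law of $G_N$ may be carried by a
proper real subspace. We replace the line $wE_N$ by a curve that joins $E_N$
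directly to the noise.

Diagonalizing the covariance of each entry, write
$G_N(i,j)=\omega_{ij}(\xi_{ij}+\mathrm i\,\eta_{ij})$. The $\omega_{ij}$ are
deterministic with $|\omega_{ij}|=1$, the $\xi_{ij},\eta_{ij}$ are independent
centered real Gaussians, and $\E\xi_{ij}^2\ge N^{-\kappa'}/2$; the $\eta_{ij}$
may vanish. Let $V$ be the real vector space of matrices whose $(i,j)$ entry
lies in $\omega_{ij}\R$ for all $i,j$. Then $E_N=P_N+\mathrm iQ_N$ with
$P_N,Q_N\in V$ and $\|P_N\|_2,\|Q_N\|_2\le\|E_N\|_2$. Decreasing $c$, we may
assume that $\E\|G_N\|_2\le N^{-2c}$.

Take now $K=1+\kappa'>2$ and $r=N^{-K}$, with $N$ large. For $w\ne0$ define
\[
 p(w)=\frac{w+r^2/w}{1+r^2},\qquad q(w)=\mathrm i\,\frac{w-r^2/w}{1-r^2},
\]
\[
 X_N(w)=(1-p(w))G_N+p(w)P_N+q(w)Q_N.
\]
Then $X_N(1)=E_N$. The functions $p$ and $q$ are real on $|w|=r$, and are
bounded by $3|w|$ on $|w|\ge r$. In particular,
$\E\|X_N(w)\|_2\le10N^{-c}$ for $r\le|w|\le N^c$.

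Let $u_N(w)=\E F(A_N+X_N(w))$. By Lemma~\ref{lem-sub}, with \eqref{eq-upper}
providing domination, $u_N$ is continuous and subharmonic on
$\C\setminus\{0\}$. Step 1 of Section~\ref{sec-main} therefore applies to this
$u_N$, and gives deterministic $w_N$ with $|w_N|=r$ and
$\liminf_Nu_N(w_N)\ge m$. By Lemma~\ref{lem-upper},
\begin{equation}\label{eq-real}
 F(A_N+X_N(w_N))\to m\quad\text{in probability}.
\end{equation}

Since $p(w_N)$ and $q(w_N)$ are real and $O(r)$, we can write
$X_N(w_N)=s_N(G_N+H_N)$, where $s_N=1+O(r)$ is real and $H_N\in V$ is
deterministic with $\|H_N\|_2=O(r)$. The shift by $H_N$ affects only the
$\xi_{ij}$, so \eqref{eq-tv} controls it. To control the dilation, note that
$\dtv(sg_1,g_1)\le|\log s|$ for $s>0$, because the $s$-derivative of the
density of $sg_1$ has $L^1$ norm $\E|g_1^2-1|/s\le2/s$. There are at most
$2N^2$ independent real coordinates, so
\[
 \dtv(X_N(w_N),G_N)\le\sqrt{2N^{1+\kappa'}}\,\|H_N\|_2+2N^2|\log s_N|
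 =O\big(N^{-K/2}+N^{2-K}\big)\to0.
\]
Together with \eqref{eq-real}, this proves \eqref{eq-goal}.\qed

\end{document}
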